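\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}[1]{\mathbin\upharpoonright_{#1}}

\title{A Rice-like theorem for total computable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all the properties of total computable functions that can be semi-decided from a program. They are the effective unions of sets defined by a finite prefix and a time-bounded compressibility condition. Hoyrup proved such a result for programming languages in which every program is total. We remove this restriction by replacing his computable bounds with lower semi-computable ones. The resulting basis is $\Pi^0_3$, and we show that no $\Sigma^0_3$ basis exists. The description extends to every class of total computable functions and to every effective topological space, which answers a question of Hoyrup and Rojas.
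\end{abstract}

\section{Introduction}

By the theorems of Rice \cite{Rice53} and Rice-Shapiro \cite{Shapiro56}, a program for a partial computable function is no more useful than an enumeration of its graph, whether one wants to decide or to semi-decide a property of the function. For total computable functions this remains true of decidable properties, by the theorem of Kreisel-Lacombe-Shoenfield \cite{KLS57} and Ceitin \cite{Ceitin62}. It is false for semi-decidable properties, as Friedberg showed \cite{Friedberg58}.

Hoyrup and Rojas \cite{HR15} proved that, for semi-deciding, a program is worth exactly an oracle together with an upper bound on an index. They asked for a description of the semi-decidable sets and of the topology they generate, called the Ershov topology, and they gave one for the space $\N\cup\{\infty\}$. Hoyrup \cite{Hoy15,Hoy16} then treated the languages in which every program is total, such as primitive recursion. There the semi-decidable properties are the effective unions of sets
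\begin{equation}\label{eq_hoyrup}
[v]\cap H_h,\qquad H_h=\{f:\forall n,\ K(f\res{n})\leq h(n)\},
\end{equation}
where $K(u)$ is the least index of a function extending $u$ and $h$ is a computable order (a computable, non-decreasing, unbounded function). For the class of all total computable functions the sets \eqref{eq_hoyrup} do not suffice, an observation which to our knowledge goes back to \cite{Hoy16}. Moreover, the semi-decidable properties of this class cannot be enumerated from a $\Sigma^0_3$ set of parameters \cite[Corollary 6.2]{Hoy17}. We know of no earlier positive description of them.

In this note we give one. Membership in $H_h$ amounts to passing a sequence of tests, where test $k$ asks that a prefix of prescribed length be produced by one of the programs $0,\ldots,k$. We let each prescribed length increase finitely many times while the programs run, and we ask that the tests be passed in order. Together with the cylinders, the resulting sets generate all the semi-decidable properties by effective unions (Theorem \ref{thm_main}). Hoyrup's theorem follows as the case of total languages.

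We then show that both changes are needed. No $\Sigma^0_3$ family is a basis, even if one allows non-effective unions and preimages under computable operators (Theorem \ref{thm_lower} and Corollary \ref{cor_lower}). This strengthens the result of \cite{Hoy17} from enumerations to bases. The theorem also fails if the tests may be passed in any order (Proposition \ref{prop_order}). Finally we treat arbitrary classes of total computable functions and arbitrary effective topological spaces (Theorems \ref{thm_class} and \ref{thm_space}).

\paragraph{Notations.}
A word is a finite sequence of natural numbers. We write $|u|$ for the length of $u$, $u\preceq w$ when $u$ is a prefix of $w$, and $f\res{n}$ for the word formed by the first $n$ values of $f$. The cylinder $[v]$ consists of the functions in $\N^\N$ that start with $v$, and an effective open set is the union of a c.e.\ set of cylinders. The constant zero function is $0^\omega$. We fix an acceptable numbering $(\varphi_i)$ of the partial computable functions, put $W_e=\operatorname{dom}\varphi_e$, and denote by $\R$ the class of total computable functions. The pairing function satisfies $\langle r,s\rangle\geq\max(r,s)$. We use the recursion theorem with parameters \cite{Rog67}.

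\section{The result}

A \defin{language} is a sequence $\psi=(\psi_i)_{i\in\N}$ of partial functions such that $(i,n)\mapsto\psi_i(n)$ is partial computable. Let $\C$ be the class of those $\psi_i$ that are total. A set $A\subseteq\C$ is \defin{semi-decidable} if there is a c.e.\ set $W$ such that $\psi_i\in A\iff i\in W$ whenever $\psi_i$ is total. The setting of \cite{Hoy15} is that of \emph{total} languages, where every $\psi_i$ is total. Our main example is $\psi=\varphi$, for which $\C=\R$.

Fix a machine computing $\psi$. Let $\psi_i[t]$ be the longest word $u$ of length at most $t$ such that, for each $n<|u|$, the computation of $\psi_i(n)$ returns $u_n$ within $t$ steps. This word is computable from $i$ and $t$, and $\psi_i[t]\preceq\psi_i[t+1]$. Its length is unbounded in $t$ exactly when $\psi_i$ is total.

\begin{definition}
The complexity of $f\in\C$ and the time-bounded complexity of a word $u$ are
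\begin{equation*}
K(f)=\min\{i:\psi_i=f\},\qquad K^t(u)=\min\{i:u\preceq\psi_i[t]\},
\end{equation*}
with $\min\emptyset=+\infty$. We put $K(u)=\min_tK^t(u)$ and $\C_k=\{f\in\C:K(f)\leq k\}$.
\end{definition}

The relation $K^t(u)\leq k$ is decidable, and the empty word has complexity $0$ at all times.

Following \cite{HR15}, we call $A\subseteq\C$ \defin{K-semi-decidable} if $f\in A$ can be semi-decided from an oracle for $f\in\C$ and any $k\geq K(f)$. Equivalently, there are uniformly effective open sets $U_k$ with $A\cap\C_k=U_k\cap\C_k$ for all $k$. An index provides both the oracle and the bound, so such a set is semi-decidable.

We now define the basic properties.

\begin{definition}
A \defin{gauge} is a total computable function $(t,k)\mapsto p^t(k)$ with values in $\N$ that, for each $k$, is non-decreasing and bounded in $t$. We write $p(k)=\max_tp^t(k)$.

A function $f\in\N^\N$ \defin{passes test $k$ at time $t$} if
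\begin{equation*}
K^t(f\res{p^t(k)})\leq k.
\end{equation*}
It is \defin{$(\psi,p)$-anticomplex} if there are times $t_0\leq t_1\leq t_2\leq\cdots$ such that $f$ passes test $k$ at time $t_k$ for every $k$. The set of these functions is denoted by $A_{\psi,p}$, or simply $A_p$.
\end{definition}

A gauge is thus a lower semi-computable function given with its approximations. The notion does not refer to the language, and increasing the values $p^t(k)$ can only shrink $A_p$. If $p^t(k)$ does not depend on $t$, then $f\in A_p$ just says that $K(f\res{p(k)})\leq k$ for all $k$. In particular $H_h=A_p$ for $p^t(k)=\max(\{0\}\cup\{n:h(n)\leq k\})$.

\begin{proposition}\label{prop_A}
For every gauge $p$, the set $\C\cap A_p$ is K-semi-decidable, uniformly in an index of $p$.
\end{proposition}
\begin{proof}
Let $f=\psi_i$ be total and let $j\geq i$. For all large $t$ we have $f\res{p^t(j)}\preceq f\res{p(j)}\preceq\psi_i[t]$. Hence
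\begin{equation}\label{eq_late}
\text{if $K(f)\leq j$, then $f$ passes test $j$ at all sufficiently large times.}
\end{equation}
So, given $k\geq K(f)$, we have $f\in A_p$ if and only if $f$ passes the tests $0,\ldots,k-1$ at some times $t_0\leq\cdots\leq t_{k-1}$. One can search for such times using $f$ as an oracle.
\end{proof}

The next lemma is \cite[Lemma 3.1]{HR15}, stated for functions instead of sets. We recall its proof.

\begin{lemma}[Hoyrup and Rojas]\label{lem_HR}
From an index of a c.e.\ set $W$ one can compute a sequence of effective open sets $U_k$ such that for all $f\in\R$:
\begin{itemize}
\item[(i)] if every $\varphi$-index of $f$ is in $W$, then $f\in U_k$ for all $k$;
\item[(ii)] if $f\in U_k$ and $f$ has a $\varphi$-index $b\leq k$, then some $\varphi$-index of $f$ is in $W$.
\end{itemize}
\end{lemma}
\begin{proof}
The recursion theorem gives a computable function $e(a,b)$ with the following behavior. The program $e(a,b)$ outputs the growing words $\varphi_a[0],\varphi_a[1],\ldots$ as long as $e(a,b)$ has not appeared in $W$. If it appears at time $t$, the program outputs $u_{a,b}=\varphi_a[t]$ and copies $\varphi_b$ at all later positions. Let $U_k$ be the union of the sets $\bigcap_{b\leq k}[u_{a,b}]$, over all $a$ such that $e(a,b)\in W$ for every $b\leq k$.

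For (i), let $f=\varphi_a$. If $e(a,b)$ were not in $W$, it would be an index of $f$ outside $W$. So every $u_{a,b}$ is defined and is a prefix of $f$. For (ii), $f=\varphi_b$ extends some $u_{a,b}$, and then $e(a,b)$ is an index of $f$ that belongs to $W$.
\end{proof}

\begin{proposition}[\cite{Hoy15,HR15}]\label{prop_K}
If $\psi$ is total or $\psi=\varphi$, then every semi-decidable set is K-semi-decidable.
\end{proposition}
\begin{proof}
Let $W$ semi-decide the set. For $\psi=\varphi$, use the sets $U_k$ of Lemma \ref{lem_HR}. For total $\psi$, accept $(f,k)$ once each $i\leq k$ has either appeared in $W$ or been seen to satisfy $\psi_i\neq f$.
\end{proof}

We come to the main theorem. In an \emph{effective union} of sets $[v]\cap A_p$, the pairs formed by $v$ and an index of the gauge $p$ range over a c.e.\ set.

\begin{theorem}\label{thm_main}
Let $\psi$ be any language and let $A\subseteq\C$. The following are equivalent:
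\begin{itemize}
\item $A$ is K-semi-decidable,
\item $A$ is the intersection of $\C$ with an effective union of sets $[v]\cap A_{\psi,p}$, where each $v$ is a word and each $p$ is a gauge.
\end{itemize}
If $\psi$ is total or $\psi=\varphi$, they hold exactly when $A$ is semi-decidable. In particular, the semi-decidable properties of total computable functions are the effective unions of sets $\R\cap[v]\cap A_{\varphi,p}$.
\end{theorem}
\begin{proof}
The second condition implies the first by Proposition \ref{prop_A}, and the last two assertions will follow from Proposition \ref{prop_K}. So let $U_k$ be uniformly effective open sets with $A\cap\C_k=U_k\cap\C_k$. Then
\begin{equation}\label{eq_step}
U_k\cap\C_k\subseteq A\cap\C_{k+1}\subseteq U_{k+1}.
\end{equation}
As in \cite{Hoy15}, we use this inclusion to climb from each $U_k$ to the next. The difficulty is that we cannot wait for the programs $i\leq k$, since some of them may be partial.

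Let $S_k^t$ be the finite set of words whose cylinders are enumerated in $U_k$ by time $t$. Say that a word \emph{is in $U_k$ at time $t$} if it has a prefix in $S_k^t$. This is decidable, and it remains true if the word is extended or $t$ is increased.

Fix $m\in\N$ and $v\in\bigcup_tS_m^t$. We will compute from $m$ and $v$ a gauge $p$ such that
\begin{equation}\label{eq_goal}
[v]\cap\C_m\subseteq\C\cap[v]\cap A_p\subseteq A.
\end{equation}
This is enough, because the pairs $(m,v)$ form a c.e.\ set and every $f\in A$ lies in $[v]\cap\C_m$ for one of them, with $m=K(f)$. We add $v$ to all the sets $S_m^t$, which does not change $U_m$.

\emph{Definition of the gauge.} Let $\sigma(i,k)$ be the first time $t$ such that $\psi_i[t]$ is in $U_k$ at time $t$, or $+\infty$ if there is none. For $i\leq k$ put
\begin{equation*}
q^t(i,k)=\begin{cases}
0&\text{if }t<\sigma(i,k),\\
1+\bigl|\psi_i[\min(t,\sigma(i,k+1))]\bigr|&\text{otherwise.}
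\end{cases}
\end{equation*}
In words, once program $i$ has entered $U_k$, this number stays one symbol ahead of its output until the program enters $U_{k+1}$. It is computable and non-decreasing in $t$.

It is also bounded in $t$. This is clear if $\sigma(i,k)=+\infty$ or if $\psi_i$ is not total. In the remaining case $\psi_i\in U_k\cap\C_k$, so $\sigma(i,k+1)$ is finite by \eqref{eq_step}. Therefore
\begin{equation*}
p^t(k)=\begin{cases}
0&\text{if }k<m,\\
\max\bigl(|v|,\ \max_{i\leq j\leq k}q^t(i,j)\bigr)&\text{if }k\geq m
\end{cases}
\end{equation*}
is a gauge. Note that it is non-decreasing in $k$ as well.

\emph{The first inclusion of \eqref{eq_goal}.} A function in $\C_m$ passes each test $k<m$ at all times, and each test $k\geq m$ at all large times by \eqref{eq_late}. So it belongs to $A_p$.

\emph{The second inclusion of \eqref{eq_goal}.} Let $f\in\C\cap[v]\cap A_p$, with times $t_0\leq t_1\leq\cdots$, and put $w_k=f\res{p^{t_k}(k)}$. By monotonicity $w_k\preceq w_{k+1}$. We show by induction on $k\geq m$ that $w_k$ is in $U_k$ at time $t_k$.

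For $k=m$ this holds because $v\preceq w_m$. Assume it for $k$, and write $t=t_k$. Since $f$ passes test $k$ at time $t$, there is $i\leq k$ with $w_k\preceq\psi_i[t]$. Then $\psi_i[t]$ is in $U_k$ at time $t$, so $\sigma(i,k)\leq t$. With $s=\min(t,\sigma(i,k+1))$ we get
\begin{equation*}
|\psi_i[s]|<q^t(i,k)\leq|w_k|\leq|\psi_i[t]|.
\end{equation*}
Hence $s<t$, which means that $s=\sigma(i,k+1)$, and $\psi_i[s]\preceq w_k$. So $w_k$ is in $U_{k+1}$ at time $t_k$. As $w_k\preceq w_{k+1}$ and $t_k\leq t_{k+1}$, the word $w_{k+1}$ is in $U_{k+1}$ at time $t_{k+1}$.

Thus $f\in U_k$ for all $k\geq m$. Taking $k\geq K(f)$ gives $f\in A$.
\end{proof}

The theorem contains the main result of \cite{Hoy15}. Indeed, let $\psi$ be total and let $p$ be the gauge in \eqref{eq_goal}. One can compute times $T_0\leq T_1\leq\cdots$ such that $|\psi_i[T_k]|\geq p^{T_k}(k)$ for all $i\leq k$. Then $h(n)=\min\{k\geq m:n\leq p^{T_k}(k)+k\}$ is a computable order, and every function in $H_h$ passes test $k$ at time $T_k$. So $\C_m\subseteq H_h\subseteq A_p$, and \eqref{eq_goal} holds with $H_h$ in place of $A_p$.

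For an arbitrary language one cannot replace ``K-semi-decidable'' with ``semi-decidable''. Let $\psi_0=0^\omega$. Let $\psi_{i+1}=0^s10^\omega$ if the $i$-th Turing machine halts at step $s$, and let $\psi_{i+1}$ be nowhere defined if it does not halt. Then $\{0^\omega\}$ is semi-decidable. It is not K-semi-decidable, since an $n$ with $[0^n]\subseteq U_k$ would bound the halting times of the machines $i<k$.

\section{Optimality of the result}

In this section the language is $\varphi$. Being an index of a computable order is a $\Pi^0_2$ condition, whereas being an index of a gauge is a $\Pi^0_3$ condition. We show that this increase is unavoidable, and that the order imposed on the times $t_k$ is needed. Both counterexamples use the following scheme, which refines Friedberg's example.

For each $r\in\N$ we run a \emph{strategy}, computably and uniformly in $r$. Strategy $r$ begins by waiting. If the wait ends at step $s$, the strategy \emph{takes} the number $n=\langle r,s\rangle$. It is decidable whether a given number is ever taken. From then on the strategy maintains a binary word $w$, initially $0^n1$, and a number $m$, initially $n$. At each later step $t$ it acts as follows.
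\begin{itemize}
\item If some $\varphi_i[t]$ with $i\leq m$ properly extends $w$, the strategy \emph{dodges}: for the least such $i$, it appends to $w$ a bit different from $\varphi_i(|w|)$.
\item Otherwise it is free to extend $w$, to increase $m$ and to stop.
\end{itemize}
A strategy dodges each $i$ at most once. We call it \emph{fair} if $w$ is eventually constant whenever $m$ is.

A fair strategy that has taken a number \emph{excludes} the following functions.
\begin{itemize}
\item If it stops with values $w$ and $m$, it excludes the cylinder $[w0^j1]$ for each $j\leq m+1$ such that no $\varphi_i$ with $i\leq m$ extends $w0^j1$.
\item If it runs forever and $m$ is eventually constant, it excludes $[w]$ for the final value of $w$.
\item If $m$ tends to infinity, it excludes nothing.
\end{itemize}

\begin{lemma}\label{lem_frame}
Suppose that all the strategies are fair, and let $A$ be the set of functions in $\R$ that none of them excludes. Then $A$ is semi-decidable and contains $0^\omega$. If a strategy stops with values $w$ and $m$, then $w0^j10^\omega\notin A$ for some $j\leq m+1$.
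\end{lemma}
\begin{proof}
The strategy that takes $n$ only excludes extensions of $0^n1$, so $0^\omega\in A$. Each of $\varphi_0,\ldots,\varphi_m$ extends at most one of the $m+2$ words $w0^j1$, which gives the last assertion.

If a strategy excludes a total function $\varphi_i$, then $i$ is greater than all the values of $m$, and in particular $i>n$. When the strategy stops, this is part of the definition. When it runs forever, a total $\varphi_i$ with $i\leq m$ extending the final word would force one more dodge.

Let $i$ be an index of $f\in\R$. If $f$ starts with $0^i$, accept. This is correct because only a strategy with $n\geq i$ could exclude $f$. Otherwise let $n$ be the first position where $f$ is non-zero, and accept if $n$ is not taken. If it is taken, simulate the strategy that takes it, and accept as soon as one of the following is observed:
\begin{itemize}
\item[(a)] $f$ does not extend the current word $w$;
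\item[(b)] $m\geq i$;
\item[(c)] the strategy has stopped, and either $f$ extends none of the words $w0^j1$ with $j\leq m+1$, or it extends one that is also extended by some $\varphi_{i'}$ with $i'\leq m$.
\end{itemize}
Each of these implies $f\in A$. Conversely, let $f\in A$. Then (c) occurs if the strategy stops, (a) occurs if it runs forever with $m$ eventually constant, and (b) occurs otherwise.
\end{proof}

Let $\E$ be the class of binary functions that are eventually zero. We say that $e$ is a \emph{code} of $B\subseteq\E$ if $\varphi_i\in B\iff i\in W_e$ whenever $\varphi_i\in\E$. If $W_e$ semi-decides a subset of $\R$, then $e$ is a code of its intersection with $\E$.

\begin{theorem}\label{thm_lower}
Let $S$ be a $\Sigma^0_3$ set such that each $e\in S$ is a code of a set $B_e\subseteq\E$. There is a semi-decidable set $A\subseteq\R$ containing $0^\omega$ such that no $e\in S$ satisfies $0^\omega\in B_e\subseteq A$.
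\end{theorem}
\begin{proof}
Write $e\in S\iff\exists x,\ \langle e,x\rangle\in P$, where $P$ is $\Pi^0_2$. There is a decidable relation ``$r$ ticks at step $t$'' such that $r\in P$ if and only if $r$ ticks infinitely often. For $r=\langle e,x\rangle$, let $U^r_k$ be the open sets that Lemma \ref{lem_HR} associates with $W_e$. If $r\in P$ and $f\in\E$, then
\begin{equation}\label{eq_code}
f\in B_e\implies\forall k,\ f\in U^r_k,\qquad\qquad
\bigl(f\in U_k^r\text{ and }K(f)\leq k\bigr)\implies f\in B_e.
\end{equation}

Strategy $r$ defines partial computable functions $g_r$ and $f_{r,j}$ for $j\in\N$. The function $g_r$ is the union of the successive values of $w$. The function $f_{r,j}$ is $w0^j10^\omega$ if the strategy stops with the word $w$, and is nowhere defined otherwise. By the recursion theorem, the strategy may use indices $a(r)$ of $g_r$ and $b(r,j)$ of $f_{r,j}$, where $a$ and $b$ are total computable.

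The strategy waits for a step $s$ by which a prefix of $0^s$ has been enumerated in $U^r_{a(r)}$. It takes $n=\langle r,s\rangle$, so that $[0^n1]\subseteq U^r_{a(r)}$. It keeps $m=n$ forever and puts $l=\max_{j\leq n+1}b(r,j)$. At each step $t$ without a dodge, it stops if a prefix of $w$ has been enumerated in $U_l^r$ by step $t$. If it does not stop and $r$ ticks at step $t$, it appends $0$ to $w$.

We check that the strategy is fair. Suppose that $w$ changes infinitely often. There are at most $n+1$ dodges, so $r$ ticks infinitely often and $g_r$ is total and eventually zero. Thus $r\in P$ and $g_r\in\E$. The function $g_r$ has index $a(r)$ and lies in $U^r_{a(r)}$. By \eqref{eq_code} it belongs to $B_e$, and hence to $U_l^r$. But then the strategy stops, a contradiction.

Let $A$ be given by Lemma \ref{lem_frame}. Suppose that $e\in S$ and $0^\omega\in B_e$, and choose $r=\langle e,x\rangle\in P$. By \eqref{eq_code} the wait of strategy $r$ ends. If the strategy never stopped, $w$ would change at every later tick, against fairness. So it stops with $[w]\subseteq U^r_l$. For $j\leq n+1$, the function $f_{r,j}$ lies in $\E\cap[w]$ and has complexity at most $l$, so it belongs to $B_e$ by \eqref{eq_code}. By Lemma \ref{lem_frame} one of these functions is outside $A$.
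\end{proof}

By a \emph{computable operator} we mean a map from $\R$ to $\R$ computed by an oracle machine.

\begin{corollary}\label{cor_lower}
Let $S$ be a $\Sigma^0_3$ set such that, for each $e\in S$, the set $W_e$ semi-decides a property $Q_e\subseteq\R$. Some semi-decidable subset of $\R$ cannot be obtained from the cylinders and the sets $Q_e$ by finite intersections, arbitrary unions and preimages under computable operators.
\end{corollary}
\begin{proof}
We may assume that the cylinders are among the $Q_e$. Let $O$ be the set of oracle machines that compute a total function from every oracle in $\E$. This set is $\Pi^0_2$. Consider the sets
\begin{equation*}
\{f\in\E:M_1^f\in Q_{e_1},\ldots,M_d^f\in Q_{e_d}\},\qquad M_1,\ldots,M_d\in O,\quad e_1,\ldots,e_d\in S.
\end{equation*}
A code of such a set can be computed from the $M_j$ and the $e_j$, so these sets are given by a $\Sigma^0_3$ set of codes. If a property is obtained as in the statement, its intersection with $\E$ is a union of these sets. The set $A$ given by Theorem \ref{thm_lower} is not of this kind, since $0^\omega\in A$.
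\end{proof}

So $\Pi^0_3$ is the least possible arithmetical complexity of a basis. For instance, it is not enough to use the gauges for which the number of changes of $p^t(k)$ is bounded by a computable function of $k$. Nor is there a single semi-decidable property of which all the others are computable preimages.

Let $A'_p$ be the set of functions that pass every test at some time, in any order. The proof of Proposition \ref{prop_A} shows that $\R\cap A'_p$ is semi-decidable. These simpler sets do not give a basis.

\begin{proposition}\label{prop_order}
There is a semi-decidable set $A\subseteq\R$ containing $0^\omega$ such that no word $v$ and gauge $p$ satisfy $0^\omega\in\R\cap[v]\cap A'_p\subseteq A$.
\end{proposition}
\begin{proof}
Strategy $r$ deals with the possibly partial function $p^t(k)=\varphi_r(\langle t,k\rangle)$. Say that a word $u$ \emph{clears} test $k$ if, for some $t$, the number $p^t(k)$ is defined and at most $|u|$, and $K^t(u\res{p^t(k)})\leq k$. This relation is c.e.\ and is preserved when $u$ is extended. We say that $u$ is \emph{seen} to clear a test at a given step if this fact has been enumerated by then for some prefix of $u$. When $p$ is a gauge, $f$ passes test $k$ at some time if and only if a prefix of $f$ clears it. By \eqref{eq_late} this is the case whenever $K(f)\leq k$.

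The strategy defines $g_r$, the union of the values of $w$, and partial functions $y_{r,m,j}$ and $f_{r,m,j}$, which are nowhere defined unless specified below. By the recursion theorem it knows their indices. Let $a$ be the index of $g_r$. Compute $a\leq l_0<l_1<\cdots$ such that $l_m$ bounds the indices of $y_{r,m,j}$ and $f_{r,m,j}$ for all $j\leq m+1$.

The strategy waits for a step $s$ at which $0^s$ is seen to clear all the tests $k<a$, and takes $n=\langle r,s\rangle$. It then works in rounds, one for each value of $m$. The dodges cut round $m$ into at most $m+2$ attempts, numbered from $0$. In attempt $j$ the strategy sets $y_{r,m,j}=w0^\omega$ and searches for $x\geq1$ such that $w0^x$ clears all the tests $k$ with $l_m\leq k<l_{m+1}$. If it finds $x$ before the next dodge, it replaces $w$ with $w0^x$ and the round ends. If at this step $w$ is seen to clear all the tests $k<l_n$, the strategy stops and sets $f_{r,m,j}=w0^j10^\omega$ for every $j\leq m+1$. Otherwise it increases $m$ by one.

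The word $w$ changes finitely often in each round, so the strategy is fair. Let $A$ be given by Lemma \ref{lem_frame}.

Let $p$ be a gauge with $0^\omega\in[v]\cap A'_p$, and let $r\geq|v|$ be an index of $p$. The wait of strategy $r$ ends, and $0^n1$ extends $v$ and clears the tests $k<a$. Every round ends, because the function $y_{r,m,j}$ of its last attempt is total and has complexity at most $l_m$. If the strategy never stopped, $g_r$ would be total with $K(g_r)\leq a$. A prefix of $g_r$ would then clear all the tests $k<l_n$, and the strategy would stop at the end of a late enough round.

So the strategy stops in some round $m$, with a word $w$ that clears all the tests $k<l_{m+1}$. For $j\leq m+1$, the function $f_{r,m,j}$ extends $w$ and has complexity at most $l_m$, so it belongs to $[v]\cap A'_p$. By Lemma \ref{lem_frame} one of these functions is outside $A$.
\end{proof}

\section{Other classes and spaces}

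Let $\D\subseteq\R$ be any class. A set $A\subseteq\D$ is \emph{semi-decidable in $\D$} if there is a c.e.\ set $W$ such that $\varphi_i\in A\iff i\in W$ whenever $\varphi_i\in\D$. An \defin{interpreter} for $\D$ is a language $\psi$ such that $\psi_i=\varphi_i$ whenever $\varphi_i\in\D$. It may be slower than $\varphi$, and it may diverge on the other programs.

\begin{theorem}\label{thm_class}
A set $A\subseteq\D$ is semi-decidable in $\D$ if and only if, for some interpreter $\psi$ for $\D$, it is an effective union of sets $\D\cap[v]\cap A_{\psi,p}$. If $\{i:\varphi_i\in\D\}$ is $\Pi^0_2$, one interpreter works for all $A$.
\end{theorem}
\begin{proof}
Such a union is semi-decidable in $\D$ by Proposition \ref{prop_A}, because a $\varphi$-index of a member of $\D$ is also a $\psi$-index of it.

Conversely, let $W$ semi-decide $A$ in $\D$ and let $U_k$ be given by Lemma \ref{lem_HR}. Then $A=\D\cap\bigcap_lU_l$. Call $i$ \emph{good} if $\varphi_i$ is total and
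\begin{equation*}
\forall k\geq i,\ \forall l,\quad\varphi_i\in U_k\implies\varphi_i\in U_l.
\end{equation*}
This is a $\Pi^0_2$ condition, and by Lemma \ref{lem_HR} every index of a member of $\D$ is good. Let $I=\{i:\varphi_i\in\D\}$ if this set is $\Pi^0_2$, and let $I$ be the set of good numbers otherwise. Choose a decidable ticking relation such that $i\in I$ if and only if $i$ ticks infinitely often. To compute $\psi_i(n)$, wait until $i$ has ticked $n$ times and then run $\varphi_i(n)$. Then $\psi_i=\varphi_i$ for $i\in I$, and $\psi_i$ is not total for $i\notin I$. So $\psi$ is an interpreter for $\D$, and in the first case it does not depend on $A$.

Let $\C$ be the class of total functions of the language $\psi$, and put $A^*=\C\cap\bigcap_lU_l$. If $\psi_i$ is total and $i\leq k$, then $i$ is good, so $\psi_i\in U_k\iff\psi_i\in A^*$. Thus $A^*$ is K-semi-decidable for the language $\psi$. Apply Theorem \ref{thm_main} to $A^*$ and intersect with $\D$.
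\end{proof}

Finally, let $X$ be an effective topological space in the sense of \cite{HR15}. We only use that $X$ is a $T_0$ space with a numbered basis $(B_n)_{n\in\N}$. A \emph{name} of $x\in X$ is a function whose range is $\{n:x\in B_n\}$. Let $\D$ be the class of computable names, let $X_c$ be the set of points they name, and let $\delta:\D\to X_c$ send each name to its point. A set $A\subseteq X_c$ is \emph{Markov-semi-decidable} if $\delta^{-1}(A)$ is semi-decidable in $\D$.

\begin{theorem}\label{thm_space}
A set $A\subseteq X_c$ is Markov-semi-decidable if and only if, for some interpreter $\psi$ for $\D$, it is an effective union of sets $\delta(\D\cap[v]\cap A_{\psi,p})$.
\end{theorem}
\begin{proof}
If $A$ is Markov-semi-decidable, apply Theorem \ref{thm_class} to $\delta^{-1}(A)$ and take images. For the converse, it suffices by the same theorem to show that $\delta(B)$ is Markov-semi-decidable whenever $B$ is semi-decidable in $\D$. We use a classical splicing argument, as in \cite[Proposition 4.1]{HR15}.

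Let $W$ semi-decide $B$ in $\D$, and let $f$ be a computable name of $x$. If all the entries of a word $u$ occur in $f$, then the concatenation $uf$ is also a name of $x$, and an index of it can be computed from $u$ and an index of $f$. Accept $f$ if this index belongs to $W$ for some such $u$. In that case $x\in\delta(B)$.

Conversely, suppose that $x$ has a name $g\in B$. By the recursion theorem there is a program $e$ that outputs $g(0),g(1),\ldots$ until $e$ appears in $W$, and then continues with $f(0),f(1),\ldots$. If $e\notin W$, then $\varphi_e=g\in B$, which is impossible. So $e\in W$ and $\varphi_e=uf$ for some prefix $u$ of $g$. All the entries of $u$ occur in $f$, and $uf\in B$. Hence $f$ is accepted.
\end{proof}

The Ershov topology of $X_c$ therefore has a basis consisting of the sets of points that have a computable anticomplex name with a given prefix. In general the interpreter that we construct depends on the set to be described. It can be fixed once and for all when the names form an effective $G_\delta$ set, as they do for the Cantor space and the real line.

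\begin{thebibliography}{99}

\bibitem{Ceitin62}
G.~S. Ceitin.
Algorithmic operators in constructive metric spaces.
\emph{Trudy Mat. Inst. Steklov}, 67:295--361, 1962.

\bibitem{Friedberg58}
R.~M. Friedberg.
Un contre-exemple relatif aux fonctionnelles r\'ecursives.
\emph{C. R. Acad. Sci. Paris}, 247:852--854, 1958.

\bibitem{Hoy15}
M.~Hoyrup.
A Rice-like theorem for primitive recursive functions.
arXiv:1503.05025, 2015.

\bibitem{Hoy16}
M.~Hoyrup.
The decidable properties of subrecursive functions.
In \emph{ICALP 2016}, LIPIcs 55, pages 108:1--108:13, 2016.

\bibitem{Hoy17}
M.~Hoyrup.
Results in descriptive set theory on some represented spaces.
arXiv:1712.03680, 2017.

\bibitem{HR15}
M.~Hoyrup and C.~Rojas.
On the information carried by programs about the objects they compute.
In \emph{STACS 2015}. Statement numbers refer to arXiv:1409.6977.

\bibitem{KLS57}
G.~Kreisel, D.~Lacombe and J.~R. Shoenfield.
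Fonctionnelles r\'ecursivement d\'efinissables et fonctionnelles r\'ecursives.
\emph{C. R. Acad. Sci. Paris}, 245:399--402, 1957.

\bibitem{Rice53}
H.~G. Rice.
Classes of recursively enumerable sets and their decision problems.
\emph{Trans. Amer. Math. Soc.}, 74:358--366, 1953.

\bibitem{Rog67}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{Shapiro56}
N.~Shapiro.
Degrees of computability.
\emph{Trans. Amer. Math. Soc.}, 82:281--299, 1956.

\end{thebibliography}

\end{document}
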